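\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\spe}{\mathsf{sp}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\git}{/\!\!/}
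\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pr}{pr}

\title{A short proof of the injectivity of specialization maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35. Secondary 16G20, 32S30}
\keywords{Critical cohomology, specialization maps, Milnor fibres, quivers with potentials}

\begin{document}

\begin{abstract}
Cao proved that the specialization map in equivariant critical cohomology is injective for
generalized conifolds, and injective after localization for dihedral subgroups of $SO(3,\C)$.
We give a short topological proof of both theorems and of their framed versions.
The purity of BPS cohomology, on which the unlocalized statement rested, is replaced by an
induction that begins with the choice of an eigenline.
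\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $(Q,\sW)$ be a quiver with potential, and let $\sT$ be a torus that rescales the arrows and
preserves $\sW$. For a dimension vector $\bv$, write $R$ for the representation space, $\sG$ for the
gauge group, $\fX=[R/\sG]$ and $\sw=\tr\sW$. When $\sw$ is suitably homogeneous, Cao, Okounkov, Zhou and
Zhou \cite{COZZ1} define a \textit{specialization map}
$$\spe\colon H^\sT(\fX,\sw)\to H^\sT(\fX)$$
from critical cohomology to a polynomial ring. Its injectivity is a hypothesis in their results on
quantum multiplication and on modules over shifted Yangians \cite{COZZ2}.

Injectivity statements of this kind are usually proved in two steps. One first works after localization,
by stratifying a nilpotent locus according to Jordan type. One then removes the localization by a purity
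theorem. Schiffmann and Vasserot \cite[Prop.~4.6]{SV} argue in this way for preprojective algebras, using
work of Davison \cite{Dav1}. See \cite{VV,JN} for $K$-theoretic and loop-nilpotent versions.

Cao \cite{Cao} carried out both steps for generalized conifolds, and the first step for dihedral groups.
The depth of that proof lies in the second step. It quotes Davison's purity theorem for quadratically
deformed potentials \cite[Thm.~A]{Dav2} and the cohomological integrality theorem \cite{DM}, and so depends
on monodromic mixed Hodge modules and the decomposition theorem. The passage to stable framed
representations uses maps built from stable envelopes.

\subsection{Main results}

We reprove the two injectivity theorems of \cite{Cao} without these tools.

\begin{Theorem}(\cite[Thm.~1.3]{Cao}; Theorem \ref{thm conifold} below)\label{intro conifold}
Let $(Q,\sW)$ be a quiver with potential of the generalized conifold $\{xy=z^mw^n\}$, with its
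two-dimensional flavor torus $\sT$. Then $\spe\colon H^\sT(\fX,\sw)\to H^\sT(\fX)$ is injective for every $\bv$.
The same holds, with the pulled-back potential, for stacks of framed representations and for their
GIT quotients at generic stability conditions.
\end{Theorem}

\begin{Theorem}(\cite[Thms.~1.4, 4.8]{Cao}; Theorem \ref{thm dihedral} below)\label{intro dihedral}
For the McKay quiver with potential of a dihedral subgroup of $SO(3,\C)$, the same maps are injective
after localization with respect to the flavor torus.
\end{Theorem}

The map $\spe$ is injective exactly when the equivariant cohomology of the Milnor fibre $\sw^{-1}(1)$ is
generated by tautological classes. In this form the framed statements reduce to Kirwan surjectivity, and
one criterion (Proposition \ref{prop criterion}) gives localized injectivity for both families.
The criterion keeps the stratification by nilpotent orbits from \cite{SV,Cao}. Over each orbit the Milnor
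fibre is a bundle of affine quadrics, so it needs neither dimensional reduction nor the base change
theorem for vanishing cycles of \cite[\S 4.4]{Cao}.

The new part of the proof is the removal of the localization. It rests on the following statement, which
can also be deduced from \cite{Dav2,DM}.

\begin{Proposition}(Proposition \ref{prop even})
For a generalized conifold, the $\sG$-equivariant critical cohomology of $(R,\sw)$ vanishes in odd degrees.
\end{Proposition}

A change of variables from \cite[Lem.~3.6]{Cao}, which extends an example in \cite[\S 2.1]{Dav2}, puts a
loop at every vertex. We choose an eigenline of one of these loops. This is a generically finite
cover, so it loses no cohomology. We then stratify by the subrepresentation that the line generates.
On this subrepresentation the potential is a Morse--Bott function whose critical locus is paved by affine
spaces, and the quotient representation is handled by induction.

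The pieces of this argument are classical. The cover is a partial Grothendieck--Springer map. The
stratification is familiar from \cite{Rei}, \cite{Hau} and \cite[\S 5]{KS}. The critical locus is a Nakajima
quiver variety or a one-parameter deformation of one, and it is paved as the Hilbert scheme of the plane
is in \cite{ES,Nak}. To our knowledge they have not been combined in this way before.

\section{Generalities on specialization maps}

Cohomology has rational coefficients, and $H_K^*$ stands for $H_K^*(\mathrm{pt})$.

\subsection{Specialization maps and Milnor fibres}

Let a connected linear algebraic group $K$ act on a smooth variety $U$, and let $f$ be an invariant regular
function. We assume throughout that $f$ is \textit{homogeneous}: for some $\C^*$-action commuting with $K$
we have $f(s\cdot u)=s^df(u)$ with $d>0$. Put
$$U_+=\{\re f>0\},\qquad \bH^*_K(U,f)=H_K^*(U,U_+).$$
Scaling identifies $U_+$ with the product of the Milnor fibre $f^{-1}(1)$ and a half-plane.

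Call $(U,f)$ \textit{conical} if there is a proper $\C^*$-equivariant map from $U$ to an affine variety $U_0$
with nonnegatively graded coordinate ring, and $f$ is pulled back from $U_0$. The preimage $U^c$ of
$U_0^{\C^*}$ then lies in $f^{-1}(0)$. By proper base change and the contraction lemma
\cite[Prop.~3.7.5]{KaS}, a complex that is locally constant on $\R_{>0}$-orbits has the same cohomology on
$U$ as on $U^c$. Now $\bH^*_K(U,f)$ is the cohomology of $R\Gamma_{\{\re f\leqslant 0\}}\Q_U$, and the
restriction of this complex to $f^{-1}(0)$ is the vanishing cycle complex $\varphi_f\Q$
\cite[Exer.~VIII.13]{KaS}. Hence, for conical pairs, restriction gives isomorphisms
\begin{equation}\label{equ comparison}
\bH^*_K(U,f)\cong H_K^*(f^{-1}(0),\varphi_f\Q),\qquad H_K^*(U)\cong H_K^*(f^{-1}(0)).
\end{equation}
The first group is the critical cohomology of $(U,f)$, up to the even shift that comes from using
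$\Q_U$ in place of the dualizing complex. The specialization map of \cite{COZZ1,Cao} is induced by the arrow
$\varphi_f\Q\to\Q_{f^{-1}(0)}$ of the Milnor triangle. Under \eqref{equ comparison} it is the natural map
$$\spe\colon H_K^*(U,U_+)\to H_K^*(U).$$
For $\fX$ one takes $U=R$ and $K=\sG\times\sT$. The long exact sequence of the pair $(U,U_+)$ gives:

\begin{Lemma}\label{lem milnor}
Let $\chi\in H_K^*$ be homogeneous, possibly $\chi=1$. Then $\spe$ is injective after inverting $\chi$ if
and only if $H_K^*(U)\to H_K^*(f^{-1}(1))$ is surjective after inverting $\chi$.
\end{Lemma}

We need four standard properties of $\bH$. The maps in them commute with automorphisms of the data.

\begin{Lemma}\label{lem standard}
\begin{enumerate}[(i)]
\item If $S\subset U$ is a smooth closed invariant subvariety of codimension $c$, there is an exact sequence
$\bH_K^{j-2c}(S,f)\to\bH_K^j(U,f)\to\bH_K^j(U\setminus S,f)$.
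\item If $\pi\colon U'\to U$ is a proper, surjective, generically finite equivariant map of connected smooth
varieties, then $\pi^*\colon\bH_K^*(U,f)\to\bH_K^*(U',f\circ\pi)$ is injective.
\item $\bH^*_{K_1\times K_2}(U_1\times U_2,f_1+f_2)\cong\bH^*_{K_1}(U_1,f_1)\otimes\bH^*_{K_2}(U_2,f_2)$.
\item If $q$ is an invariant quadratic form of rank $r$ on a representation $E$ of $K$, then $\bH_K^*(E,q)$
is free over $H_K^*$ on one class of degree $r$. Multiplication by this class gives
$\bH_K^j(U,f)\cong\bH_K^{j+r}(U\times E,f+q)$. If $q$ is nondegenerate, an isometry commuting with $K$
multiplies the class by its determinant.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) is the Gysin sequence, and (ii) follows from $\pi_*\pi^*=\deg\pi$.

Put $g_i=\re f_i$. We claim that $\{g_1+g_2>0\}\subset\{g_1>0\}\cup\{g_2>0\}$ is an isomorphism on equivariant
cohomology. Scaling identifies $\{g_1>0\}$ with $g_1^{-1}(1)\times\R_{>0}\times U_2$. There the smaller set is
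given by $g_1>\max(0,-g_2)$, so its inclusion is a homotopy equivalence. The same holds on $\{g_2>0\}$, and the
overlap lies in the smaller set. The claim follows by Mayer--Vietoris. Now (iii) is the K\"unneth formula for
pairs. Part (iv) is the Thom isomorphism, because $(E,E_+)\simeq(\R^r,\R^r\setminus0)$ and $O(r,\C)$ retracts
onto $O(r,\R)$.
\end{proof}

\subsection{Injectivity after localization}

Put $\Gamma=\sG\times\sT$. Suppose that the arrows of $Q$ are divided into two sets $Q_1'$ and $Q_1''$, and
write $R=P\oplus E$ accordingly.

\begin{Proposition}\label{prop criterion}
Assume that
\begin{enumerate}[(a)]
\item $Q_1'$ is a union of oriented cycles with disjoint vertex sets, each of nonzero $\sT$-weight;
\item each monomial of $\sW$ has exactly two arrows from $Q_1''$;
\item some involution $\iota\in\Gamma$ acts by $1$ on $P$ and by $-1$ on $E$.
\end{enumerate}
Let $\chi\in H_\sT^*$ be the product of the weights of the cycles in (a). Then
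$\spe\colon H^\sT(\fX,\sw)\to H^\sT(\fX)$ is injective after inverting $\chi$.
\end{Proposition}

\begin{proof}
By (b), $\sw$ is quadratic on $E$. Scaling $E$ therefore makes $(R,\sw)$ conical, and Euler's identity shows
that the projection $p\colon F=\sw^{-1}(1)\to P$ is smooth. For an invariant locally closed $Y\subset P$,
put $F_Y=p^{-1}(Y)$ and consider the smooth pullback in equivariant Borel--Moore homology
$$p_Y^*\colon H^\Gamma_\BM(Y)\to H^\Gamma_\BM(F_Y).$$
For smooth $Y$ this is the usual pullback in cohomology. By Lemma \ref{lem milnor}, we must show that $p_P^*$
is onto after inverting $\chi$.

Let $P_\nil\subset P$ be the locus where the cycles in (a) act nilpotently. By Jordan normal form it is a
finite union of $\sG$-orbits. The connected group $\sT$ preserves each of them.

\textit{One orbit.} Let $O$ be the orbit of $x\in P_\nil$, and let $L\subset\Gamma$ be the stabilizer of $x$.
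It is an extension of $\sT$ by $\Aut(x)$, which is open in the vector space $\End(x)$. So $L$ is connected, and
$H_\Gamma^*(O)=H_L^*$ is a domain concentrated in even degrees. The involution $\iota$ lies in a maximal torus
of $L$. By (c), this torus has no zero weight on $E$, so the Euler class $e_L(E)\in H_L^*$ is nonzero.

The fibre $F_x$ is the quadric $\{q=1\}\subset E\setminus0$, where $q=\sw(x,\cdot)$. Since $e_L(E)$ vanishes on
$F_x$, the map $\bH_L^*(E,q)\to H_L^*$ is nonzero. Its source is free of rank one by
Lemma \ref{lem standard}(iv), so it is injective. Hence $H_L^*\to H_L^*(F_x)$ is onto, that is, $p_O^*$ is onto.

\textit{The nilpotent locus.} Order the orbits so that each $P_a=O_1\cup\dots\cup O_a$ is closed. By induction
on $a$, the group $H_\BM^\Gamma(P_a)$ is even and surjects onto $H_\BM^\Gamma(O_a)$. So any class on $F_{P_a}$ can
be corrected by a pullback from $P_a$ so that it vanishes on $F_{O_a}$. It then comes from $F_{P_{a-1}}$.
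By induction, $p^*_{P_\nil}$ is onto.

\textit{The complement.} Finitely many open sets $\{\tr(\gamma^k)\neq0\}$, with $\gamma$ a cycle in (a) and
$k\geqslant1$, cover $F\setminus F_{P_\nil}$. On such a set the function $\tr(\gamma^k)$ trivializes the
corresponding character of $\sT$, so $\chi$ vanishes there. By Mayer--Vietoris,
$H^*_\Gamma(F\setminus F_{P_\nil})[\chi^{-1}]=0$. After inverting $\chi$, every class on $F$ thus comes from
$F_{P_\nil}$, and is therefore a pullback from $P$.
\end{proof}

\subsection{Moduli of framed representations}

Keep assumption (b). Let $R^\fr=R\oplus D$, where the $\Gamma$-module $D$ collects the framing arrows, and
pull $\sw$ back to $R^\fr$. A stability condition is \textit{generic} if $\sG$ acts freely on the semistable
locus. The GIT quotient $\cM$ is then smooth, and projective over the affine quotient $\cM_0$ \cite{King}.
In particular $(\cM,\sw)$ is conical.

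\begin{Proposition}\label{prop framed}
Let $\chi\in H_\sT^*$ be homogeneous, possibly $\chi=1$. If $\spe$ is injective for $\fX$ after inverting
$\chi$, then the same holds for $[R^\fr/\sG]$ and for $\cM$.
\end{Proposition}

\begin{proof}
The Milnor fibre of $R^\fr$ is $F^\fr=F\times D$, so $H_\Gamma^*\to H_\Gamma^*(F^\fr)$ is onto after inverting
$\chi$. This settles the stack. The Milnor fibre of $\cM$ is $M=F^{\mathrm{ss}}/\sG$, where
$F^{\mathrm{ss}}\subset F^\fr$ is the semistable locus. By Lemma \ref{lem milnor}, it remains to see that the
restriction $H_\Gamma^*(F^\fr)\to H_\sT^*(M)$ is onto.

This is Kirwan surjectivity \cite{Kir} for the smooth affine variety $F^\fr$. We recall the proof by closing up
the diagonal (compare \cite[\S 2.2]{Cao}). Let $Z\subset M\times F^\fr$ be the closure of the graph of
$F^{\mathrm{ss}}\to M$. It lies in $M\times_{\cM_0}F^\fr$, so it is proper over $F^\fr$. Over $F^{\mathrm{ss}}$
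it equals the graph. Hence $\alpha\mapsto\pr_{2*}(\pr_1^*\alpha\cap[Z])$ is a right inverse to restriction.
\end{proof}

The proof is unchanged if one adds a framing torus, which acts only on $D$.

\section{Generalized conifolds}

\subsection{Description by quiver with potential}

Let $m,n\geqslant0$ with $m+n>0$. Fix signs $\sigma_i$, for $i\in\mathbb Z/(m+n)$, of which $m$ are $+1$ and $n$
are $-1$. The quiver has arrows $X_i\colon i\to i+1$ and $Y_i\colon i+1\to i$, and a loop $\Phi_i$ at $i$
whenever $\sigma_i=\sigma_{i+1}$. With $\alpha_i=Y_iX_i$ and $\beta_i=X_{i-1}Y_{i-1}$, the potential is
$$\sW=\sum_{\sigma_i=\sigma_{i+1}}\sigma_i\Phi_i(\beta_i-\alpha_i)
+\sum_{\sigma_i\neq\sigma_{i+1}}\sigma_i\alpha_i\beta_i.$$
The flavor torus $\sT=\C^*_h\times\C^*_\epsilon$ has weights $\epsilon$ on $X_i$, $\sigma_{i+1}h-\epsilon$ on
$Y_i$, and $-\sigma_ih$ on $\Phi_i$.

Proposition \ref{prop criterion} applies with $Q_1'=\{X_i\}$ and $\iota=(-1,1)\in\sT$. Therefore
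\begin{equation}\label{equ localized}
\spe\colon H^\sT(\fX,\sw)\to H^\sT(\fX)\ \text{ is injective after inverting }\epsilon.
\end{equation}

\subsection{Vanishing of odd cohomology}

\begin{Proposition}\label{prop even}
$\bH^j_\sG(R,\sw)=0$ for odd $j$.
\end{Proposition}

We work on the quiver with a loop at every vertex. Let $V=\bigoplus_iV_i$ have dimension vector $\bv$, and let
$\widetilde R(\bv)$ be the space of triples $(X,Y,\Omega)$ of endomorphisms of $V$ of degrees $1,-1,0$. Let
$\mu$ act on $V_i$ by $\mu_i=(\sigma_i-\sigma_{i+1})/2$, and put
$$f=\tr\big(\Omega[Y,X]+\tfrac12\mu\Omega^2\big).$$
The torus $\bT=(\C^*)^2$ acts by $(t_1X,\,t_2Y,\,t_1t_2\Omega)$ and multiplies $f$ by $(t_1t_2)^2$. In particular
the involution $\tau=(1,-1)\in\bT$ preserves $f$.

The function $f$ can have odd cohomology, so we keep track of $\tau$. Call a graded vector space with an action of
$\tau$ \textit{balanced} if $\tau$ acts on the part of degree $j$ by $(-1)^j$. This property passes to
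subquotients, extensions, tensor products and even shifts.

Fix a vertex $i$ and a dimension vector $\bk$ with $\bk_i>0$, and define
$$N(\bk)=\big\{(X,Y,\Omega,u)\in\widetilde R(\bk)\times V_i\ \big|\ u\text{ generates }V,\ \
\Omega u\in\C u\big\}\big/\sG(\bk).$$
The action is free, and the equation $\Omega u=xu$ is a submersion in $\Omega$, so $N(\bk)$ is smooth. It is
closed in the noncommutative Hilbert scheme, hence projective over $\widetilde R(\bk)\git\sG(\bk)$
\cite{King,Rei}. Thus $(N(\bk),f)$ is conical.

\begin{Lemma}\label{lem cyclic}
$\bH^*(N(\bk),f)$ is balanced.
\end{Lemma}

\begin{proof}
\textit{The critical scheme $C$ is smooth.} Introduce a Lagrange multiplier $\xi\in V_i^*$ and differentiate
$f+\xi(\Omega-x)u$. The equations of $C$ are
$$[\Omega,X]=[\Omega,Y]=0,\quad(\Omega-x)u=0,\quad\xi(\Omega-x)=0,\quad[Y,X]+\mu\Omega+u\xi=0,\quad\xi u=0.$$
As $u$ generates $V$, the equations up to $\xi(\Omega-x)=0$ say exactly that $\Omega=x\cdot\id$. Taking the trace of
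the next one turns $\xi u=0$ into $(\tr\mu)x=0$. So, as a scheme,
$$C=\big\{(X,Y,u,\xi,x)\ \big|\ u\text{ generates }V,\ \ [Y,X]+u\xi=-x\mu,\ \ (\tr\mu)x=0\big\}\big/\sG(\bk).$$
Here $x$ ranges over $\C$ or over $\{0\}$. The map $(X,Y,u,\xi)\mapsto[Y,X]+u\xi$ is a submersion where $u$
generates. Indeed, an element of $\bigoplus_j\End(V_j)$ orthogonal to the image of its differential commutes
with $X$ and $Y$ and kills $u$, so it is zero. Hence $C$ is smooth, of some pure codimension $c$.

\textit{$C$ is paved by affine spaces.} The functions $x$ and $\xi\,\gamma(X,Y)\,u$, for any word $\gamma$, have
nonzero $\bT$-weights. At a $\bT$-fixed point we therefore have $x=0$ and $\xi=0$, so $X$ and $Y$ commute.
The point is then determined by the annihilator of $u$ in $\C[X,Y]$, a monomial ideal of colength $\dim V$.
Thus $C^\bT$ is finite. A generic cocharacter $(t^a,t^b)$ with $a,b>0$ has the same fixed points. It contracts
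the affine quotient to a point, so all its limits at $t=0$ exist in $C$. The Bia\l ynicki-Birula
decomposition \cite{BB} gives a filtration of $C$ by closed subsets whose successive differences are
$\bT$-stable affine spaces, one through each fixed point.

\textit{The action of $\tau$.} By homogeneity $f$ vanishes on $C$. Since $C$ is smooth as a scheme, the Hessian
$q_z$ is nondegenerate on the normal space $\nu_z$ at each $z\in C$. By the holomorphic Morse--Bott lemma,
$\varphi_f\Q=\cL[-c]$, where $\cL$ is the rank one local system on $C$ with stalks $\bH^c(\nu_z,q_z)$.
By \eqref{equ comparison} and the Gysin sequences of the paving, $\bH^*(N(\bk),f)$ is built from the lines
$\cL_z$, for $z\in C^\bT$, placed in degrees congruent to $c$ modulo $2$.

At a fixed point, $(1,t)\in\bT$ multiplies $q_z$ by $t^2$. Its determinant on $\nu_z$ is thus a character with
square $t^{2c}$, namely $t^c$. By Lemma \ref{lem standard}(iv), $\tau$ acts on $\cL_z$ by $(-1)^c$.
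\end{proof}

\begin{Lemma}\label{lem induction}
$\bH^*_{\sG}(\widetilde R(\bv),f)$ is balanced for every $\bv$.
\end{Lemma}

\begin{proof}
We use induction on $\dim V$. For $V=0$ the group is $\Q$ in degree $0$. Otherwise choose $i$ with
$\bv_i>0$, and put
$$\widehat R(\bv)=\big\{(X,Y,\Omega,\ell)\in\widetilde R(\bv)\times\mathbb P(V_i)\ \big|\
\Omega\ell\subset\ell\big\}.$$
This is a vector bundle over $\mathbb P(V_i)$, and its projection to $\widetilde R(\bv)$ is proper and
generically finite of degree $\bv_i$. By Lemma \ref{lem standard}(ii), it suffices to show that
$\bH_\sG^*(\widehat R(\bv),f)$ is balanced.

Let $S_\bk\subset\widehat R(\bv)$ be the locus where $\ell$ generates a subrepresentation $V'$ of dimension
vector $\bk$. Note that $\bk_i>0$. The entries of $\bk$ are lower semicontinuous, so the $S_\bk$ can be ordered
so that their initial unions are closed. Let $\widehat R(\bk)^\circ\subset\widehat R(\bk)$ be the open set where
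$\ell$ generates everything. Writing $X,Y,\Omega$ in block triangular form gives
$$S_\bk\cong\sG\times^{\mathsf P}\big(\widehat R(\bk)^\circ\times\widetilde R(\bv-\bk)\times
\{\text{off-diagonal blocks}\}\big),$$
where $\mathsf P$ is the parabolic subgroup preserving $V'$. In particular $S_\bk$ is smooth.

The function $f$ is a trace, so it is the sum of its values on the two diagonal blocks. The off-diagonal blocks and
the unipotent radical of $\mathsf P$ are contractible. Moreover
$[\widehat R(\bk)^\circ/\sG(\bk)]=N(\bk)\times B\C^*$, since rescaling a generator of $\ell$ is the same as acting by a
scalar in $\sG(\bk)$. Lemma \ref{lem standard}(iii) now gives a $\tau$-equivariant isomorphism
$$\bH^*_\sG(S_\bk,f)\cong\bH^*(N(\bk),f)\otimes H^*_{\C^*}\otimes
\bH^*_{\sG(\bv-\bk)}(\widetilde R(\bv-\bk),f).$$
The first factor is balanced by Lemma \ref{lem cyclic}. The second is even, with trivial action of $\tau$.
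The third is balanced by induction, because $\bk\neq0$. We conclude by Lemma \ref{lem standard}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop even}]
Following \cite[Lem.~3.6]{Cao}, substitute
$$\Omega_i=\tfrac{\sigma_i}2(\alpha_i+\beta_i)-\sigma_i\Phi_i\quad\text{if }\mu_i=0,\qquad\qquad
\Omega_i=\eta_i-\sigma_i(\alpha_i-\beta_i)\quad\text{if }\mu_i=\sigma_i.$$
This identifies $\widetilde R(\bv)$ equivariantly with $R\times\C^r$, where
$\C^r=\bigoplus_{\mu_i\neq0}\End(V_i)$ has coordinates $\eta_i$. In both cases the term
$\tr(\Omega_i(\alpha_i-\beta_i)+\frac{\mu_i}2\Omega_i^2)$ of $f$ becomes the $i$-th term of $\sw$ plus
$$\tfrac{\mu_i}2\tr\eta_i^2+\tfrac12\tr\big(\sigma_{i+1}\alpha_i^2-\sigma_i\beta_i^2\big).$$
The last expressions cancel in the sum over $i$, because $\tr\alpha_i^2=\tr\beta_{i+1}^2$. So $f=\sw+q$ with $q$
a nondegenerate quadratic form on $\C^r$, and Lemma \ref{lem standard}(iv) gives
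$$\bH^j_\sG(R,\sw)\cong\bH^{j+r}_\sG(\widetilde R(\bv),f).$$
In the new coordinates $\tau$ acts by $\iota$ on $R$ and by $-1$ on $\C^r$. The element $\iota$ lies in the connected
group $\sT$, which preserves $\sw$, so it acts trivially on $\bH_\sG^*(R,\sw)$. Hence $\tau$ acts on the right side
by $(-1)^r$. By Lemma \ref{lem induction} it also acts by $(-1)^{j+r}$. So the group is zero for odd $j$.
\end{proof}

\subsection{Injectivity without localization}

\begin{Theorem}\label{thm conifold}
For a generalized conifold, $\spe$ is injective for $\fX$, for $[R^\fr/\sG]$ and for every generic GIT
quotient $\cM$.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop even}, the spectral sequence
$H^*_\sT\otimes\bH^*_\sG(R,\sw)\Rightarrow\bH^*_{\sG\times\sT}(R,\sw)$ is concentrated in even degrees.
It degenerates, so $H^\sT(\fX,\sw)$ is free over $H_\sT^*=\Q[h,\epsilon]$. By \eqref{equ localized}, every element of
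$\ker\spe$ is killed by a power of $\epsilon$. Hence $\ker\spe=0$. The framed cases follow from
Proposition \ref{prop framed} with $\chi=1$.
\end{proof}

\section{Dihedral subgroups of $SO(3,\C)$}

\subsection{Description by quiver with potential}

For the dihedral group $D_{2n}\subset SO(3,\C)$, $n\geqslant2$, we have $\C^3=\rho\oplus\det\rho$ with $\rho$ of
dimension two. The vertices of the McKay quiver are the irreducible representations of $D_{2n}$. Let $Q_1'$ be the
arrows that come from $\det\rho$, and $Q_1''$ those that come from $\rho$. The cubic potential is induced by the
volume form in $\det\rho\otimes\Lambda^2\rho$ \cite[\S 4.4]{Gin}. In the explicit presentations of
\cite[\S\S 4.2--4.3]{Cao}, the set $Q_1'$ is called $C_+$ for $n>2$ and $C_z$ for $n=2$.

For $n>2$ the flavor torus is $\sT=\C^*_t$, with weight $2$ on $Q_1'$ and weight $-1$ on $Q_1''$. For $n=2$ the
representation $\rho$ is a sum of two characters, and $\sT=\{t_xt_yt_z=1\}$. Here $t_x$ and $t_y$ scale the arrows
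of these two characters, and $t_z$ scales $Q_1'$. In this case we write $t=c_1(t_z)$.

\subsection{Injectivity after localization}

\begin{Theorem}\label{thm dihedral}
For $D_{2n}$ with $n\geqslant2$, the map $\spe$ is injective after inverting $t$ for $\fX$, for $[R^\fr/\sG]$ and
for every generic GIT quotient $\cM$.
\end{Theorem}

\begin{proof}
Tensoring with $\det\rho$ is an involution of the vertex set. So $Q_1'$ consists of disjoint loops and two-cycles,
whose weights are nonzero multiples of $t$. Each monomial of $\sW$ has one arrow from $Q_1'$ and two from $Q_1''$.
Take $\iota=-1$ for $n>2$, and $\iota=(-1,-1,1)$ for $n=2$. Propositions \ref{prop criterion} and
\ref{prop framed} apply.
\end{proof}

\begin{Remark}
Proposition \ref{prop criterion} also gives \cite[Thm.~B.1]{Cao}, on the quivers of
$\mathfrak{osp}(2\,|\,2m)^{(1)}$. In the notation used there, take $Q_1'=C_+$, and let $\iota$ be the product of
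$-1\in\sT$ with the gauge transformation that is $-\id$ at the vertex $m$ and $\id$ elsewhere.
\end{Remark}

\end{document}
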